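# When Is a Posted Bonus Sequence Optimal? Experimentation with Conclusive and Inconclusive Private Findings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent works toward a contractible success and may privately obtain a favorable finding on the way. Li (2026) shows that if there are two quality states and the finding reveals the better one, the principal can do no better than post a sequence of success bonuses and ignore all reports. I show that this conclusion holds for an arbitrary prior over qualities, provided the finding reveals the top success rate. It fails once false positives are possible. In the two-state model, for every positive false-positive rate with at most one exception, no posted contract is optimal at high priors. If the research stage lasts at least three periods, the conclusion also fails at a fixed prior for all small false-positive rates. I find the exact order of the resulting loss, up to a logarithm at a single discount factor.

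## 1 Introduction

A researcher usually sees encouraging signs long before the sponsor sees a working product. Outsiders cannot easily verify these signs, so a contract that responds to them must rely on the researcher's word. Should the sponsor ask for it?

Li (2026) answers this question in a model with hidden effort and limited liability. The project is good or bad. Work may produce a contractible success and, in the good state only, a private finding. Theorem 2 of that paper shows that an optimal contract posts one sequence of success bonuses. The bonuses rise during a research stage in which everyone works, and then drop to a level at which only an agent with a finding continues.

The theorem assumes that there are two states and that a finding is never a false positive. For the case with false positives, Li gives an example in which a posted sequence remains optimal and an upper bound on the loss from using one, but leaves the general question open. The natural conjecture is that neither assumption is needed. I show that the first can be dropped and the second cannot.

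Theorem 1 proves that a rising posted sequence is optimal among all contracts under two monotonicity conditions on the arrival rates. The conditions hold for every prior over project qualities in which findings occur only at the top success rate. They also allow a finding to be real progress that raises the success rate.

Theorem 2 is a converse. In the two-state model, fix any technology with false positives and any discount factor. Unless two likelihood ratios happen to coincide, no posted contract is optimal once the prior is high enough. Outside that one case, posting bonuses is optimal at every prior if and only if the finding is conclusive.

Theorem 3 measures the failure when the false-positive rate $\varepsilon$ is small. Provided the research stage lasts at least three periods, the loss has exact order $\varepsilon^\beta$ for patient parties, with an explicit $\beta<1$, and exact order $\varepsilon$ for impatient ones. This shows that the upper bound in Li's Proposition 9 is sharp without discounting, and it improves that bound with discounting.

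**Literature review.** The closest paper is Li (2026), and several of my tools come from it. These are weak duality applied to shirking and concealing, the imitation of an uninformed agent by an informed one, the coupling of the conclusive and inconclusive models, and the truncation of the development stage. Li also observes that pay can be shifted freely between a success and a finding in period 1, which I use for Theorem 3. The new ingredients are an imitation strategy available to every more optimistic agent and the contracts that improve on posted sequences.

The rent that an experimenting agent earns by secretly shirking is familiar from Bergemann and Hege (1998, 2005), Hörner and Samuelson (2013), and Halac, Kartik, and Liu (2016). The development-stage bonuses in the proof of Theorem 3 take the form used in that literature. Halac, Kartik, and Liu (2016) and Khalil, Lawarrée, and Rodivilov (2026) use durations and the timing of pay to screen information held before contracting. Gerardi and Maestri (2012), Green and Taylor (2016), and Feng, Taylor, Westerfield, and Zhang (2024) study reports of privately observed evidence or progress. Melumad and Reichelstein (1989) study the value of reports in static agency. Liu, Liu, Si, and Zheng (2026) consider false positives in a single public experiment.

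## 2 Model

**Environment.** Timing and payoffs follow Li (2026). In each period $t=1,2,\dots$, an agent (he) privately works at cost $c>0$ or shirks. A worked period is an *attempt*, and it has one of three outcomes. A *success* is contractible, gives the principal (she) revenue $\pi$, and ends the relationship. A *finding* is private and unverifiable and occurs at most once. The agent is *uninformed* before it and *informed* after it. The remaining outcome is *silence*. Shirking produces nothing. Both parties are risk neutral and have the discount factor $\delta\in(0,1]$. Sections 3 and 4 specify the outcome probabilities.

**Contracts.** The principal has full commitment. In each period the contract makes a public announcement, the agent chooses effort and, absent a success, sends a message, and the contract pays a nonnegative transfer. Announcements and messages come from finite sets. Announcements and transfers may be random and may depend on the whole public history.

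The agent may randomize, and a strategy with infinite expected cost is worth $-\infty$. A contract is evaluated together with an optimal strategy of the principal's choosing. The resulting payoffs are $U_A$ and $U_P$.

**Schedules and posted contracts.** Under a *schedule* $(n,(T_k)_{k\le n})$, an uninformed agent works in periods $1,\dots,n$. An agent whose finding arrives in period $k$, the *$k$-finder*, works through period $T_k\ge k$. These dates may be infinite.

A *posted contract* is a bounded sequence of success bonuses $b(t)\ge0$ together with a best response that follows a schedule. This is the class in Li's Proposition 9, and it contains the optimal contract of Li's Theorem 2.

A *direct mechanism* is a deterministic contract in which a report in period $k\le n$ moves the agent to *track $k$*. This track has its own transfers and ends at $T_k$. Without a report, the contract ends at $n$. Following the schedule and reporting truthfully must be optimal.

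## 3 Conclusive Findings

In this section, each attempt of an informed agent succeeds with probability $p\in(0,1)$. The $j$-th attempt of an uninformed agent yields a success with probability $P_j$ and a finding with probability $Q_j$. Define
$$
\kappa_j:=\frac{Q_j}{P_j},\qquad D_j:=\prod_{i<j}(1-P_i-Q_i),\qquad \Pi_j:=P_j\pi-c+Q_j\,\frac{\delta(p\pi-c)}{1-\delta(1-p)} .
$$

**Assumption 1.** *(i) $p>P_1\ge P_2\ge\dots$, and every $P_j>0$. (ii) $(1-p)/p>\kappa_1\ge\kappa_2\ge\dots$, and every $\kappa_j>0$. (iii) $p\pi>c$, and $\Pi_j<0$ for all large $j$.*

**Lemma 1.** *Let a state $\omega$ have an arbitrary prior. In state $\omega$, an attempt succeeds with probability $p_\omega\in[0,p]$, and an unsuccessful attempt of an uninformed agent yields a finding with probability $q_\omega\in[0,1)$. Suppose that $p\pi>c$, that $q_\omega=0$ whenever $p_\omega<p$, and that the events $q_\omega>0$ and $p_\omega\pi<c$ each have positive probability. Then Assumption 1 holds.*

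*Proof.* See Appendix B.1.

Li's model is the case of a two-point prior.

Fix a research duration $n$, and let $h_t:=c(p/P_t-1)$. Define
$$
m_n:=h_n,\qquad m_t:=(1-\delta)h_t+\delta(1-p-p\kappa_t)\,m_{t+1}\quad(t<n),\qquad F_t:=\sum_{s=t+1}^n\delta^{s-t}m_s .
$$
The candidate bonus sequence is
$$
b^*(t;n):=\frac{c+m_t}{p}+F_t\quad(t\le n),\qquad b^*(t;n):=\frac cp\quad(t>n). \tag{1}
$$
To express the agent's rent, set $a_0=\sigma_0=0$ and
$$
\begin{aligned}
a_j&:=a_{j-1}+p\sigma_{j-1}+D_jP_j,\\
\sigma_j&:=(\kappa_{j-1}-\kappa_j)\,a_{j-1}+(1-p-p\kappa_j)\,\sigma_{j-1},\\
r_j&:=\Big(\frac1{P_j}-\frac1{P_{j-1}}\Big)a_{j-1}+\Big(\frac p{P_j}-1\Big)\sigma_{j-1},
\end{aligned}\tag{2}
$$
with $\sigma_1=r_1=0$. Assumption 1 makes all these numbers nonnegative. Let
$$
S(n):=\sum_{j\le n}\delta^{j-1}D_j\Pi_j,\qquad R(n):=c\sum_{j\le n}\delta^{j-1}r_j,
$$
and let $n^*$ be the smallest maximizer of $S-R$ over $n\ge0$.

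**Theorem 1.** *Under Assumption 1, posting $b^*(\cdot\,;n^*)$ is optimal among all contracts and gives the principal $S(n^*)-R(n^*)$. The uninformed agent works for $n^*$ periods, and an informed agent works until success. The bonus is strictly increasing over $t\le n^*$.*

*Proof.* See Appendix B.2.

The proof indexes payments by attempts rather than by dates, so pauses and randomization affect only the expected cost of each attempt. A contract may also run forever, and this is handled by imitation. An agent who has shirked, or who hides a finding, has a higher success rate than the obedient agent and more findings to report per success. By working only with some probability and withholding some findings, he can reproduce the obedient agent's outcomes at no greater cost. The argument never refers to a state.

## 4 Inconclusive Findings

Now there are two states, and $H$ has prior probability $\mu_0\in(0,1)$. Given the state $\omega$, successes and findings arrive independently, with probabilities $p_\omega$ and $q_\omega$ per attempt. If both arrive, the outcome is a success. Assume
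$$
1>p_H>p_L>0,\qquad 1>q_H>q_L\ge0,\qquad p_L\pi<c<p_H\pi .
$$
The false-positive rate is $q_L$. Write
$$
\rho_p:=\frac{1-p_H}{1-p_L},\qquad \rho_q:=\frac{1-q_H}{1-q_L},\qquad \rho:=\rho_p\rho_q,\qquad \lambda:=\delta(1-p_H).
$$
After $d$ silent attempts, an uninformed agent's likelihood ratio of $H$ to $L$ is $\theta_d:=\rho^d\mu_0/(1-\mu_0)$. At ratio $\theta$, an attempt succeeds with probability $P(\theta):=(\theta p_H+p_L)/(1+\theta)$.

### 4.1 Main Result

The first result holds at every prior. If an optimal posted contract stops the uninformed agent while another attempt would be worthwhile, it must almost entirely disregard the date of the finding.

**Proposition 1.** *Let $q_L>0$ and $\rho_q\ne\rho_p$. If a posted contract with $n<\infty$ and $P(\theta_n)\pi>c$ is optimal, then $T_k=T_{k+1}$ for all $2\le k\le n-2$.*

At high priors the principal does want to use this date, which leads to the converse of Theorem 1.

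**Theorem 2.** *Fix all primitives except the prior, with $q_L>0$ and $\rho_q\neq\rho_p$. There is $\bar\mu<1$ such that no posted contract is optimal when $\mu_0>\bar\mu$. Hence, apart from at most one value of $q_L\in(0,q_H)$, a posted contract is optimal at every prior if and only if $q_L=0$.*

*Proofs.* See Appendices C.2 and C.3.

### 4.2 The Value of Reports

Fix all primitives except $q_L=\varepsilon$, and let $n^*$ be the research duration of Theorem 1 at $\varepsilon=0$. Let $\Delta(\varepsilon)$ be the principal's supremum payoff over all contracts minus her supremum over posted contracts. Define
$$
\beta:=\frac{\log\big(\delta(1-p_H)\big)}{\log\big(\rho_p(1-p_H)\big)},
$$
so that $\beta<1$ exactly when $\delta>\rho_p$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to positive constants, valid for all small $\varepsilon>0$.

**Theorem 3.**

1. *If $\delta>\rho_p$ and $n^*\ge2$, then $\Delta(\varepsilon)\asymp\varepsilon^\beta$.*
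2. *If $\delta<\rho_p$ and $n^*\ge3$, then $\Delta(\varepsilon)\asymp\varepsilon$.*
3. *If $\delta=\rho_p$ and $n^*\ge3$, then $\varepsilon\lesssim\Delta(\varepsilon)\lesssim\varepsilon\log(1/\varepsilon)$.*

*The upper bounds hold for every $n^*$. All bounds remain true if "all contracts" is replaced by "direct mechanisms" in the definition of $\Delta$.*

*Proof.* See Appendix C.4.

Li's Proposition 9 bounds the loss relative to direct mechanisms by a multiple of $\varepsilon^\alpha$, where $\alpha=\log\lambda/\log(\lambda\rho_p)$, and does not decide whether the loss is positive. We have $\beta=\alpha$ at $\delta=1$ and $\beta>\alpha$ otherwise. At the primitives of Li's Table 1, $n^*=3$ and $\beta=\log2/\log3.6\approx0.54$.

### 4.3 Proof Sketch and Mechanism

With false positives, informed agents differ. One who found early, or who has made fewer attempts, is more optimistic. He wants to work longer, and he places relatively more weight on early bonuses. A menu can exploit both differences.

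For Proposition 1, suppose that the $k$-finder works longer than the $(k+1)$-finder. I construct a continuation contract that suits an agent who has always worked and found nothing, but is strictly worse for everyone else. Since only he would choose it, the principal can add a small chance of efficient experimentation to it. She recovers the extra rent by lowering the first bonus.

For Theorem 2, the proposition leaves two possibilities: research continues until beliefs are no longer high, or all finders stop soon after research ends. In both cases the principal gains at high priors by shortening research and adding a long stage with a low bonus.

Theorem 3 rests on two gains from reports. First, the $1$-finder earns a rent anyway, and paying part of it through later bonuses buys additional work for free. This is worth $\varepsilon^\beta$. Second, an obedient $2$-finder is slightly less optimistic than an agent who shirked once and then found. Delaying the pay on track 2 favors the former and makes shirking less attractive. This is worth $\varepsilon$.

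## 5 Discussion

**The excluded technology.** When $\rho_q=\rho_p$, a finding that comes one attempt later is exactly as discouraging as one more failure. Every finder can then be indifferent about his last attempt at the same bonus, and my screening argument does not apply. I do not know whether Theorem 2 holds in this case. Theorem 3 has no such exclusion.

**Contract classes.** Theorems 2 and 3 concern posted sequences whose best response follows a schedule, as in Li (2026). They do not cover posted sequences under which the agent pauses and later resumes. The improvement in Proposition 1 uses a public lottery as well as messages. The improvements in Theorem 3 are deterministic.

## 6 Conclusion

The optimality of posted bonuses depends on conclusiveness and not on the number of states. When the finding settles the success rate, one rising sequence is optimal in a wide class of environments. When it does not, reports can have strictly positive value, even at arbitrarily small false-positive rates. The exact optimal contract with inconclusive findings remains open.

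## Appendix A. Preliminaries

Write $c_t:=\delta^{t-1}c$ and $B_t:=\delta^{t-1}b(t)$. Payoffs and changes to bonuses are in period-1 units unless stated otherwise.

**Feeding outcomes.** Draw the outcomes of successive attempts in advance, independently of all randomization by the contract and the agent. The agent can run any strategy $\zeta$ on outcomes that he *feeds* to it. Whenever $\zeta$ calls for an attempt, he decides whether really to work, hands $\zeta$ an outcome, and sends the messages that $\zeta$ prescribes. He must feed a success exactly when a real one occurs.

The transfers, and the dates at which $\zeta$ calls for attempts, are determined by the randomization and the fed outcomes. The feeding rules below depend only on real outcomes and private coins. Expected transfers therefore depend only on the law of the fed sequence. If $\zeta$ stops calling for attempts, the rest of the sequence is irrelevant.

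**Posted bonuses.** An agent's *type* $x$ records his number of attempts and the attempt, if any, at which his finding arrived. His *flow* $\xi_t(x)$ in period $t$ is his success probability times $B_t$, minus $c_t$. His optimal continuation value at the start of period $t$ is $V_t(x)$. The *silent type* in period $t$ is uninformed and has made $t-1$ attempts.

Let $M_t(x)$ be the value of working in all periods $t,\dots,T$ minus the value of working in all periods $t+1,\dots,T$. Expanding each value by its first attempt gives
$$
M_t(x)=\xi_t(x)-\xi_{t+1}(x)+\mathbb E\big[M_{t+1}(x');\ \text{no success}\big], \tag{3}
$$
where $x'$ is the type after an attempt, and $\xi_{T+1}$ and $M_{T+1}$ are read as zero. Suppose no later flow is positive and $M_t\ge0$ for every type that can occur in each period $t$. Then working through $T$ is optimal, by backward induction.

## Appendix B. Proofs for Section 3

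### B.1 Proof of Lemma 1

Let $\gamma_\omega:=(1-p_\omega)(1-q_\omega)$. Because $q_\omega=0$ unless $p_\omega=p$, both $p_\omega$ and $q_\omega$ are nonincreasing functions of $\gamma_\omega$.

The number $P_j$ is the mean of $p_\omega$ under the prior reweighted by $\gamma_\omega^{j-1}$. The number $\kappa_j$ is the mean of $q_\omega(1-p)/p$ under the prior reweighted by $p_\omega\gamma_\omega^{j-1}$. By Chebyshev's covariance inequality, one more factor $\gamma_\omega$ weakly lowers both means. This gives (i) and (ii).

As $j\to\infty$, the first reweighted prior concentrates near the largest $\gamma_\omega$ in the support. Hence $Q_j\to0$ and $P_j\to\operatorname{ess\,inf}p_\omega<c/\pi$, which gives (iii). ∎

### B.2 Proof of Theorem 1

Steps 1 to 3 bound the principal's payoff under any contract. Step 4 shows that (1) attains the bound, and Step 5 shows that the bonus rises.

*Step 1: the agent's payoff.* Fix a contract and an optimal strategy $\zeta$ with $U_P>-\infty$. Expected transfers are finite. So are expected costs, because never working earns at least zero. Fix $N$ such that $\Pi_j<0$ for all $j\ge N$. Conditional on the first $j-1$ outcomes being silence, define:

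- $\hat c_j$, the expected discounted cost of attempt $j$, counted as zero if the attempt is never made;
- $X_j$, the expected total transfer, from period 1 on, if outcome $j$ is a success;
- $Y_j$, the expected total transfer minus the cost of the attempts after $j$, if outcome $j$ is a finding;
- $Z_j$, the expected total transfer minus the cost of attempts $j,j+1,\dots$.

All are finite. Attempts fall in distinct periods, so $1\ge\hat c_1/c_1\ge\hat c_2/c_2\ge\dots\ge0$. Put
$$
w_j:=D_j(P_jX_j+Q_jY_j-\hat c_j),\qquad w'_j:=D_j(P_jX_{j+1}+Q_jY_{j+1}-\hat c_{j+1}).
$$
Then $U_A=\sum_{j\le N}w_j+D_{N+1}Z_{N+1}$.

*Step 2: three deviations.* First, the agent can stop working after a finding at attempt $N$, or after $N$ silences. Limited liability gives $Y_N\ge0$ and $Z_{N+1}\ge0$.

Second, he can conceal a finding at attempt $j$. He feeds silence, makes the next attempt, and feeds a finding unless he succeeds. Hence
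$$
G^C_j:=Y_j-\big[pX_{j+1}+(1-p)Y_{j+1}-\hat c_{j+1}\big]\ge0 .
$$

Third, after $i-1$ silences, with $i\le N$, he can shirk at the $i$-th call and feed silence. He then works and feeds true outcomes through the $N$-th call. If he has fed $N$ silences, he switches to the following imitation.

At the $j$-th call, $j>N$, let $P'$ be his real success probability. Let $Q'$ be the probability that an attempt leaves him informed and unsuccessful. The pair $(P',Q')$ is either $(p,1-p)$ or $(P_l,Q_l)$ for some $l\le j$. By Assumption 1, $P'\ge P_j$ and $Q'/P'\ge\kappa_j$. He works with probability $P_j/P'$. If the attempt leaves him informed and unsuccessful, he feeds a finding with probability $\kappa_jP'/Q'$. In every other case without a success he feeds silence. Once he has fed a finding he is really informed, and he follows $\zeta$.

At each such call, the fed outcome is a success with probability $P_j$ and a finding with probability $Q_j$. He therefore obtains the transfers of $\zeta$ at no greater cost, so the imitation is worth at least $Z_{N+1}$. The whole deviation earns at least $\sum_{j<i}w_j+\sum_{j=i}^{N-1}w_j'+D_NZ_{N+1}$. Hence
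$$
G^S_i:=\sum_{j=i}^Nw_j-\sum_{j=i}^{N-1}w'_j\ \ge\ (D_N-D_{N+1})Z_{N+1}\ \ge\ 0 .
$$

*Step 3: the weak-duality bound.* Let $\phi_0:=0$ and $\phi_j:=a_j/(D_jP_j)$. This sequence is strictly increasing. For all real numbers $X_j,Y_j,\hat c_j$,
$$
\sum_{j\le N}w_j=\sum_{j\le N}r_j\hat c_j+\sum_{j\le N}(\phi_j-\phi_{j-1})G^S_j+\sum_{j<N}\sigma_jG^C_j+\sigma_NY_N . \tag{4}
$$
Indeed, the second sum on the right equals $\sum_{j\le N}\phi_jw_j-\sum_{j<N}\phi_jw'_j$. By (2), the coefficients of $X_j$, $Y_j$ and $\hat c_j$ on the right are then
$$
\begin{aligned}
a_j-a_{j-1}-p\sigma_{j-1}&=D_jP_j,\\
\kappa_ja_j-\kappa_{j-1}a_{j-1}+\sigma_j-(1-p)\sigma_{j-1}&=D_jQ_j,\\
r_j-a_j/P_j+a_{j-1}/P_{j-1}+\sigma_{j-1}&=-D_j ,
\end{aligned}
$$
as on the left. Step 2 and (4) give $U_A\ge\sum_{j\le N}r_j\hat c_j$.

The $j$-th uninformed attempt, together with all work after a finding at that attempt, generates expected surplus at most $D_j\Pi_j\hat c_j/c$. These terms are nonpositive for $j>N$. With $W:=S-R$, it follows that
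$$
U_P\le\sum_{j\le N}\frac{\hat c_j}{c_j}\big[W(j)-W(j-1)\big]\le W(n^*). \tag{5}
$$
The last inequality holds because summation by parts writes the sum as a convex combination of $W(0)=0,W(1),\dots,W(N)$.

*Step 4: attainment.* The case $n=0$ is immediate, so post (1) for some $n\ge1$. After period $n$ no flow is positive, and an informed agent's flow is zero. For $t\le n$ we have $m_t=p(b(t)-F_t)-c>0$. For $t<n$,
$$
F_t=\delta(m_{t+1}+F_{t+1})=\delta\big[pb(t+1)-c+(1-p)F_{t+1}\big].
$$
Thus $F_t$ is the period-$t$ value to an informed agent of working in all later periods, and his gain in (3) is $\delta^{t-1}m_t>0$. The definitions also give
$$
b(n)=\frac c{P_n},\qquad b(t)-\delta b(t+1)=(1-\delta)\frac c{P_t}-\delta\kappa_tm_{t+1}\quad(t<n). \tag{6}
$$
Consider an uninformed agent whose next attempt is his $j$-th, with $j\le t$. By (3) and (6), $M_n(j)=c_n(P_j/P_n-1)$ and, for $t<n$,
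$$
M_t(j)=(c_t-c_{t+1})\Big(\frac{P_j}{P_t}-1\Big)+P_j(\kappa_j-\kappa_t)\delta^tm_{t+1}+(1-P_j-Q_j)M_{t+1}(j+1). \tag{7}
$$
All these numbers are nonnegative, so the stated schedule is a best response. Its surplus is $S(n)$.

Apply (4) with $N=n$, $X_j=B_j$, $Y_j=\delta^{j-1}F_j$ and $\hat c_j=c_j$. Here $Y_n=0$ and every $G_j^C$ vanishes. So does $G^S_j=D_jM_j(j)$, by (7). Hence $U_A=R(n)$, and $n=n^*$ attains (5).

*Step 5: the bonus rises.* Both $h_t$ and $1-p-p\kappa_t\in(0,1)$ are nondecreasing in $t$. So $m_{n-1}<h_n=m_n$, and backward induction gives $m_t<m_{t+1}$. By (1),
$$
b(t)-F_t<b(t+1)-F_{t+1}. \tag{8}
$$
Next, (6) can be written as
$$
b(t)+\kappa_tF_t-c/P_t=\delta\big[b(t+1)+\kappa_tF_{t+1}-c/P_t\big].
$$
The bracket is at least the left side evaluated at $t+1$, and the left side is zero at $n$. By backward induction the bracket is nonnegative. Hence $b(t)+\kappa_tF_t\le b(t+1)+\kappa_tF_{t+1}$. Adding $\kappa_t$ times (8) gives $b(t)<b(t+1)$. ∎

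## Appendix C. Proofs for Section 4

For $q_L>0$, an agent with $d$ attempts and a finding at attempt $m\le d$ has the likelihood ratio
$$
\theta(m,d):=\theta_0\,\frac{q_H}{q_L}\,\rho_q^{\,m-1}\rho_p^{\,d}.
$$
This is strictly decreasing in both arguments and exceeds $\theta_d$. In every period, the silent type therefore has a strictly lower ratio than any other type.

### C.1 Two Lemmas

**Lemma 2.** *Let $q_L>0$, and consider a posted contract with $n\ge1$.*

*(a) An informed agent who behaves optimally never works at a negative flow.*

*(b) $T_1\ge T_2\ge\cdots$, and every $T_k\ge n$. If $n<\infty$, then $T_k\le n+C(n-k+1)$ for all $k$, and $T_1\le T_2+C$ when $n\ge2$. The constant $C$ depends only on $(p_H,p_L,q_H,q_L)$.*

*(c) $B_1>0$. This remains true if only the later bonuses are assumed nonnegative.*

*(d) In a period $t\le n$, every uninformed type other than the silent type has $V_t>0$. If $t<n$, so does the silent type.*

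*Proof.* (a) He could skip that attempt. He is then more optimistic at each later attempt of his plan. By making each one with a suitable probability, he reproduces the plan's successes at no greater cost. He thus avoids the negative flow and keeps at least the nonnegative continuation value.

(b) If $T_k<\infty$, all flows after $T_k$ are nonpositive at the ratio $\theta(k,T_k)$. An agent on the schedule who had no finding by period $k$ and works in period $T_k+1$ has strictly lower ratios from then on. All his flows are negative, which is not optimal. This gives the first sentence.

If $n<\infty$, all flows after $n$ are nonpositive at $\theta_n$. By (a), the $k$-finder works in a period $s>n$ only if $\theta(k,s-1)\ge\theta_n$, that is, $\rho_p^{\,s-1-n}\ge(q_L/q_H)\rho_q^{\,n-k+1}$. Likewise, the $1$-finder works in a period $s>T_2$ only if $\rho_p^{\,s-1-T_2}\ge\rho_q$. Taking logarithms gives the bounds.

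(c) Let $f_s$ be the probability of a success in period $s$. Under a schedule, $f_s\le(1-p_L)f_{s-1}$. Starting the same plan one period later does not raise its cost, so
$$
f_1B_1\ge\sum_{s\ge2}(f_{s-1}-f_s)B_s\ge p_L\sum_{s\ge2}f_sB_s .
$$
If $B_1\le0$, expected pay is nonpositive and the agent's payoff is negative, a contradiction.

(d) Let $A_\omega$ be the value in state $\omega$ of the silent type's plan from period $t$. If $A_L\ge0$, some period $s\ge t$ has $p_LB_s\ge c_s$, and every type has a positive flow there. If $A_L<0$, then $A_H>0$, and the plan has positive value at any ratio above $\theta_{t-1}$. If $t<n$, the silent type can shirk once and use this conclusion in period $t+1$. ∎

When $n<\infty$, setting the bonuses after $T_1$ to zero preserves the best response and both payoffs. I do so in the next lemma and in Appendix C.2.

**Lemma 3.** *Consider a posted contract with $n<\infty$ and $P(\theta_n)\pi>c$, and let $2\le t\le n$. Suppose that a finite-horizon contract $\mathcal C$ starting in period $t$ has two properties. For the silent type, following the schedule is optimal and yields $V_t$. For every other type, the optimal value is strictly below $V_t$. Then the posted contract is not optimal.*

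*Proof.* At the end of period $t-1$, let the agent choose between the posted bonuses and a public lottery. With probability $1-\eta$ the lottery selects $\mathcal C$. With probability $\eta$ it pays a lump sum equal to the silent type's $V_t$ and gives the agent the whole revenue from any success through period $T_1+1$.

In the second case the silent type maximizes surplus. He generates strictly more than under the schedule, since an uninformed attempt in period $n+1$ is worthwhile. There are finitely many types, so for small $\eta$ all the others reject the lottery. The silent type gains some $\eta'=O(\eta)$ from it, with $\eta'\ge0$.

Let $D$ be the probability of $t-1$ silences, and lower $B_1$ by $D\eta'/P(\theta_0)$. This is feasible for small $\eta$ by Lemma 2(c). A strategy that works in period 1 loses $D\eta'$ from the reduction and gains at most $D\eta'$ from the lottery, with equality under the schedule. A strategy that shirks in period 1 gains nothing. So it is optimal to follow the schedule and choose the lottery when silent. The agent's payoff is unchanged, and surplus is strictly higher. ∎

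### C.2 Proof of Proposition 1

Suppose that $T_k>T':=T_{k+1}$ for some $2\le k\le n-2$. I construct a contract $\mathcal C$ as in Lemma 3.

Let $\theta^*:=\theta(k,T')$. The $k$-finder works in period $T'+1$ at this ratio, so the flow in that period is positive at every higher ratio. Consequently:

(∗) A plan that makes no attempt after $T'$, and that reaches period $T'+1$ with a ratio above $\theta^*$ with positive probability, is strictly suboptimal under $B$.

By Lemma 2(d), never working is strictly suboptimal for every uninformed type in periods $k$ and $k+1$. The following three cases are exhaustive.

*Case 1: some period after $T'$ has a positive flow at $\theta^*$.* Then (∗) also holds at the ratio $\theta^*$ itself. Let $\mathcal C$ start in period $k+1$ and pay the bonuses $B$ through $T'$ only. The silent type loses nothing, by Lemma 2(b).

An informed type has $m\le k$, so his ratio in period $T'+1$ is at least $\theta^*$. An uninformed type other than the silent one has made at most $k-1$ attempts. If he works, then with positive probability he obtains a finding with $m\le k$. All these types therefore lose strictly.

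*Case 2: $\rho_q>\rho_p$.* Take the same truncated contract. I claim that every type earns strictly less than $V_{k+1}$ if he shirks in period $k+1$. He then makes at most $T'-1$ attempts in total. Unless he is uninformed and never works again, with positive probability he reaches period $T'+1$ with a ratio of at least
$$
\theta(k+1,T'-1)=\theta^*\rho_q/\rho_p>\theta^*.
$$
The claim follows from (∗).

Now lower $B_{k+1}$, which is positive by Lemma 2(a), by a small $x>0$, and pay the lump sum $P(\theta_k)x$. Shirking in period $k+1$ still earns less than $V_{k+1}$. A type with ratio $\theta$ who works in that period loses $(P(\theta)-P(\theta_k))x$. This is zero for the silent type and positive for all others.

*Case 3: $\rho_q<\rho_p$, and no period after $T'$ has a positive flow at $\theta^*$.* By Lemma 2(a), $T:=T_k$ equals $T'+1$, and $P(\theta^*)B_T=c_T$. Since $T-1\ge n\ge k+2$, the $(k+1)$-finder works in period $T-1$ while informed. His ratio there is $\theta^*\rho_q/\rho_p<\theta^*$. Hence $B_{T-1}/c_{T-1}>B_T/c_T$, and at any ratio $\theta\ge\theta^*$ the flow is strictly higher in period $T-1$ than in period $T$.

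Consider a plan that is optimal under $B$ and makes no attempt after $T$. It works in period $T$ only at ratios $\theta\ge\theta^*$, and always at ratios $\theta>\theta^*$. It does so only after working in period $T-1$, since otherwise moving the attempt forward would be better.

On a path of findings along which the agent works in both periods and has ratio $\theta$ in period $T$, a success in period $T-1$ is $\ell(\theta)$ times as likely as one in period $T$, where
$$
\ell(\theta):=\frac{\theta p_H/(1-p_H)+p_L/(1-p_L)}{\theta p_H+p_L}.
$$
This function is strictly increasing.

Let $\mathcal C$ start in period $k$ and pay $B_k$ there. The agent then chooses between two options. The *short* option pays $B$ through $T-1$. The *long* option pays $B$ through $T$, with $B_{T-1}$ lowered by $x$ and $B_T$ raised by $\ell(\theta^*)x$. Attempts after the chosen option ends are wasteful and can be ignored.

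For small $x>0$, plans that are suboptimal under $B$ still earn less than $V_k$. For an optimal plan, the change in payoff is nonpositive on every path, and it is negative on any path with a period-$T$ ratio above $\theta^*$. So no type gains. The silent type obtains $V_k$ by following the schedule and choosing the long option exactly when he finds in period $k$.

Any other type is informed with $m\le k-1$, or uninformed with at most $k-2$ attempts. In the second case an optimal plan makes an attempt by period $T-1$, and with positive probability the first such attempt yields a finding with $m\le k-1$. Either way, some path has a period-$T$ ratio of at least $\theta(k-1,T-1)>\theta^*$. So every other type loses strictly.

In each case Lemma 3 contradicts optimality. ∎

### C.3 Proof of Theorem 2

*Step 1: ending research early saves rent.* I claim that there are an integer $K\ge1$ and a number $\chi\in(0,1)$, independent of the prior, with the following property. Take a posted contract and a period $t\ge1$ with $t+K\le n$ and $\theta_t\ge1$. Let
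$$
x:=\chi\,c_{t+1}/\theta_t .
$$
Under the bonuses $B_1-x,\dots,B_t-x$, followed by nothing, working in all $t$ periods is optimal. Moreover, these bonuses are nonnegative.

Let $A_\omega$ be the value under $B$, in state $\omega$, of working from period $t+1$ through $T_1$. By Lemma 2(a), every term $p_HB_s-c_s$ of $A_H$ is nonnegative. The $t$-finder works in period $t+1$ at the ratio $\theta(t,t)=\theta_tq_H/(q_L\rho_q)$. Hence
$$
A_H\ge p_HB_{t+1}-c_{t+1}\ge\frac{(p_H-p_L)\,c_{t+1}}{\theta(t,t)p_H+p_L}\ge\frac{\chi_0c_{t+1}}{\theta_t},
$$
for a constant $\chi_0\in(0,1)$ independent of the prior.

On the schedule, everyone works through $t+K$ and nobody works after $T_1$. So every scheduled continuation from period $t+1$ is worth at most $A_H$ in state $H$ and at most $A_L+E$ in state $L$, where $E:=(1-p_L)^Kc_{t+1}/p_L$. The silent type's continuation value is nonnegative, so $\theta_tA_H+A_L+E\ge0$.

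Let $\Gamma:=p_H/p_L$ and $\chi:=(\Gamma-1)\chi_0/(4\Gamma)$. Choose $K$ so that $E(1+1/p_L)\le(\Gamma-1)\chi_0c_{t+1}/2$. Then $A_H\ge x$, and
$$
\Gamma\theta_t(A_H-x)+A_L-x-\frac E{p_L}\ \ge\ (\Gamma-1)\theta_tA_H-(\Gamma\theta_t+1)x-E\Big(1+\frac1{p_L}\Big)\ \ge\ 0. \tag{9}
$$

Fix a pure plan for periods $1,\dots,t$. Let $m\in\{1,\dots,t,\infty\}$ be the attempt, among the first $t$, at which a finding would arrive. Let $d(m)$ be the number of attempts that the plan makes absent a success. Define
$$
u_\omega(m):=\Pr(\omega,m)(1-p_\omega)^t,\qquad z_\omega(m):=(1-p_\omega)^{d(m)-t}-1 .
$$
Then $u_H\ge\theta_tu_L$. If $d(m)<t$, then $z_L\ge p_L$. Also $z_H\ge\Gamma z_L$, because $(1-p)^{-i}-1$ is convex in $p$ and vanishes at zero.

Let $J$ be the amount by which always working beats this plan over the first $t$ periods under $B$. Extend the plan by following the schedule if it has never shirked, and by working from $t+1$ through $T_1$ otherwise. The extended plan cannot beat the schedule, so
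$$
J\ge\sum_{m:\,d(m)<t}\big[u_Hz_HA_H+u_L(z_LA_L-E)\big].
$$
Lowering the bonuses by $x$ reduces $J$ by $x\sum_m(u_Hz_H+u_Lz_L)$. What remains is at least $\sum_mu_Lz_L$ times the left side of (9), and so is nonnegative. Always working is therefore optimal.

For $2\le s\le t$, Lemma 2(a) gives $B_s\ge c_s/p_H\ge x$. Lemma 2(c), applied to the lowered sequence, then gives $B_1>x$. This proves the claim.

*Step 2: a better contract.* Suppose that posted contracts are optimal along a sequence of priors $\mu_0\to1$. Let $\bar S:=(p_H\pi-c)/(1-\lambda)$. Posting slightly more than $c/p_H$ for many periods shows that the optimal payoff tends to $\bar S$. A posted contract yields at most $\bar S(1-\lambda^{T_1})$. Hence $T_1\to\infty$, and $n\to\infty$ by Lemma 2(b).

Fix $\Theta\ge1$ with $P(\Theta)\pi>c$. Let $N$ be the largest integer with $N\le n$ and $\theta_N\ge\Theta$, and let $t:=N-K$. Then $t\to\infty$. Take $x$ from Step 1, put $\bar\theta:=\theta_t\rho_q^{-t/2}$, and post
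$$
B'_s:=B_s-x/2\quad(s\le t),\qquad B'_s:=c_s/P(\bar\theta)\quad(t<s\le2t),
$$
with nothing afterward. The bonuses after $t$ exceed $c_s/p_H$ by at most $y:=c_{t+1}/(p_H\bar\theta)$. Every type's value from period $t+1$ therefore lies in $[0,y]$. For large $t$, $y\le p_Lx/2$.

Working in all of the first $t$ periods remains optimal. To see this, take any other plan, and let $\nu$ be the probability that it reaches period $t+1$ having shirked. Relative to always working, it gains at most $y\nu$ after period $t$. Its probability of success by period $t$ is lower by at least $p_L\nu$. The bonuses exceed those of Step 1 by $x/2$, so it loses at least $p_L\nu x/2\ge y\nu$ in the first $t$ periods.

After period $t$, the bonus is constant in current value. An informed agent optimally works without pause, up to period $2t$, while his ratio is at least $\bar\theta$. If $m\le t/4$, his ratio after $t+i$ attempts is at least $\bar\theta\rho_q^{-t/4}\rho_p^{\,i}$. He therefore continues for a number of periods that tends to infinity.

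In state $H$, the probability that $m\le t/4$ tends to one. The principal's margin on a success after $t$ is $\pi-c/P(\bar\theta)$, which is positive and tends to $\pi-c/p_H$. Her payoff after period $t$ is thus at least $\mu_0\lambda^t(\bar S-o(1))$.

Under the original contract, her payoff after $t$ is at most the surplus after $t$, which is at most $\mu_0\lambda^t\bar S(1-\lambda^{T_1-t})$. Through period $t$ she saves at least $p_Lx/2$. Her total gain is at least
$$
p_Lx/2+\mu_0\lambda^t\big(\bar S\lambda^{T_1-t}-o(1)\big). \tag{10}
$$

If $N<n$, then $\theta_t<\Theta\rho^{-K-1}$. So $x$ is at least a constant times $\delta^t$, and (10) is positive for large $t$. If $N=n$, Proposition 1 gives $T_2=T_{n-1}$, and Lemma 2(b) gives $T_1-t\le K+3C$. Again (10) is positive for large $t$. This contradicts optimality.

The case $q_L=0$ follows from Lemma 1 and Theorem 1. ∎

### C.4 Proof of Theorem 3

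The objects of Section 3 are evaluated at $\varepsilon=0$, with $p=p_H$. There $P_j$ and $\kappa_j$ are strictly decreasing, so $\sigma_n>0$ for $n\ge2$. Let $U^*:=W(n^*)$, and let $B^*$ be the present-value version of (1).

Let $\tau$ be the least integer with $(\rho_p(1-p_H))^\tau\le\varepsilon$, and let $\eta:=\varepsilon\sum_{t\le\tau}(\delta/\rho_p)^t$. Then
$$
\varepsilon\rho_p^{-\tau}\to0,\qquad \lambda^\tau\asymp\varepsilon(\delta/\rho_p)^\tau\asymp\varepsilon^\beta .
$$
The number $\eta$ has order $\varepsilon^\beta$, $\varepsilon$, or $\varepsilon\log(1/\varepsilon)$ in the three cases of the theorem. Steps 1 and 2 prove $\Delta\lesssim\eta$. Steps 3 to 6 prove the lower bounds.

*Step 1: no contract yields more than $U^*+O(\varepsilon)$.* Take a contract and an optimal strategy $\zeta$ with $U_P\ge0$, so that $U_A\le\pi$. Let $\zeta'$ be any strategy. The agent can feed $\zeta'$ any finite history of unsuccessful outcomes without working, then work when called and feed only successes and silences. This costs at most $c/p_L$ in expectation. Its expected transfer in state $L$ is therefore at most $(\pi+c/p_L)/(1-\mu_0)$.

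Couple the outcomes at $q_L=\varepsilon$ and $q_L=0$ so that they agree until a finding occurs in state $L$. This event has probability at most $\varepsilon/p_L$. Conditional on its occurring at a given attempt, the transfer bound just derived applies in both environments, and the remaining costs and revenues are bounded. So each party's payoff from each strategy differs by $O(\varepsilon)$ between the environments, uniformly over strategies and contracts.

Thus $\zeta$ is optimal up to $O(\varepsilon)$ in the conclusive environment. The finitely many inequalities used in Appendix B.2 hold up to $O(\varepsilon)$, and so does (5).

*Step 2: a posted contract yields $U^*-O(\eta)$.* Let $n=n^*$, and assume $n\ge1$, as the case $n=0$ is trivial. An agent with $m\le n$ has, in period $t$, a success probability $P$ with $1/P\le(1+C_1\varepsilon\rho_p^{-t})/p_H$ for a constant $C_1$. Reading $c_{\tau+1}$ as zero, post
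$$
B_t:=\sum_{s=t}^{\tau}(c_s-c_{s+1})\,\frac{1+C_1\varepsilon\rho_p^{-s}}{p_H}\qquad(n<t\le\tau),
$$
and nothing after $\tau$. For these agents $\xi_t\ge\xi_{t+1}$ in (3), so working through $\tau$ is optimal.

The excess $y_t:=B_t-c_t/p_H$ is nonincreasing, and it is both $O(\eta)$ and $o(c_t)$, uniformly in $t$. An uninformed agent whose first attempt after period $n$ comes in period $t\le\tau$ earns at most
$$
y_t-(1-\mu_0)(1-p_L/p_H)\,c_t<0. \tag{11}
$$
So he stops after period $n$. Every type's value from period $n+1$ is $O(\eta)$.

For $t\le n$, post $B_t:=B_t^*+C_2\eta$. Every type's belief is within $O(\varepsilon)$ of its conclusive counterpart. With $C_2=0$, Step 4 of Appendix B.2 shows that the gain from working in any period $t\le n$, given work in the later research periods, is at least $-O(\eta)$. The addition raises this gain by at least $C_2\eta\,p_L(1-p_H)^n$. For large $C_2$, everyone works through period $n$.

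The surplus is $S(n)-O(\lambda^\tau+\varepsilon)$, and the agent's payoff is $R(n)+O(\eta)$. Together with Step 1, this gives $\Delta\lesssim\eta$.

*Step 3: the shape of good posted contracts.* Let $n^*\ge2$. It suffices to improve, by the claimed amounts, every posted contract within $\eta$ of the supremum over posted contracts. Fix one. By Step 2 its payoff is at least $U^*-O(\eta)$.

By Step 1 and (5), this payoff is at most $W(\min\{n,N\})+O(\varepsilon)$, with $N$ as in Appendix B.2. Since $W(N)<W(N-1)$, for small $\varepsilon$ the duration $n$ is one of the finitely many maximizers of $W$. In particular, $n\ge n^*$.

Let $\Phi$ be the optimal value from period $n+1$ to an agent who knows that the state is $H$. Apply (4) with $n$ in place of $N$, with $X_j=B_j$, $\hat c_j=c_j$ and $Y_n=\Phi$, and with the other $Y_j$ defined by $G^C_j=0$. In the conclusive environment, $\sum_jw_j$ is the value of working through $n$ and then continuing optimally if informed and stopping otherwise. By Lemma 2(b) this is at least the value of the schedule there, so it equals $U_A+O(\varepsilon)$.

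Skipping period $i$ in this plan lowers its value by $G^S_i$, so $G_i^S\ge-O(\varepsilon)$. By (4),
$$
U_A=R(n)+\sum_{i\le n}(\phi_i-\phi_{i-1})G^S_i+\sigma_n\Phi+O(\varepsilon).
$$
For each $k$, the surplus is at most $S(n)+O(\varepsilon)$ minus a positive constant times $\lambda^{T_k}$. Since $U_P\ge W(n)-O(\eta)$, the numbers $\Phi$, $G^S_i$ and $\lambda^{T_k}$ are all $O(\eta)$. In particular, every $T_k\to\infty$.

The numbers $G_i^S$ and $\Phi$ determine $B_n,\dots,B_1$ through a triangular linear system, whose solution at zero is $B^*$. Hence $B_t=B_t^*+O(\eta)$ for $t\le n$. For $t>n$ we have $p_HB_t-c_t\le\Phi$. With Lemma 2(a), this gives $B_{n+1}\to B^*_{n+1}$. It also shows that every type's value from period $n+2$ tends to zero.

If $\delta>\rho_p$, Lemma 2(a) further gives
$$
\Phi\ge\frac{(p_H-p_L)\,c_t}{\theta(1,t-1)p_H+p_L}\qquad(n<t\le T_1).
$$
At $t=\tau+i$, the right side has order $\eta(\delta/\rho_p)^i$. For a large fixed $i$ this would contradict $\Phi=O(\eta)$. Therefore
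$$
T_1\le\tau+O(1),\qquad\theta(1,T_1)\to\infty,\qquad\Phi=o(c_{T_1+1}). \tag{12}
$$

*Step 4: a track that deters false reports.* This step takes place in the conclusive environment. Let $\mathbf 1_t$ denote one unit of bonus in period $t$. For $1\le k<n$ and $x>0$, define
$$
H^k:=x\Big[\frac{\mathbf 1_{n+1}}{1-p_H}-\mathbf 1_n\Big]+x^2\Big[\frac{\mathbf 1_{n+1}}{(1-p_H)^{n-k}}-\mathbf 1_{k+1}\Big].
$$
To an agent who works in all periods $k+1,\dots,n+1$, this is worth zero in state $H$ and some $L_k>0$ in state $L$. I claim that for small $x$, the bonuses $B^*+H^k$ from period $k+1$ on have two properties:

(i) An informed agent strictly prefers to work in all periods $k+1,\dots,n+1$.

(ii) An uninformed type who makes any attempt in these periods earns strictly less than his optimal value under $B^*$.

Property (i) holds because every $m_t$ is positive and the flow in period $n+1$ is now positive.

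For (ii), there are finitely many pure plans for these periods, so it suffices to consider those that are optimal under $B^*$. By (7), only the silent type may shirk in a period up to $n$. No uninformed agent works after $n$. The first bracket is worth at most zero to an agent who enters period $n$ informed. It is worth at most $-P_j+Q_jp_H/(1-p_H)<0$ to an agent who makes his $j$-th attempt in period $n$ while uninformed. A plan that does so with positive probability therefore loses at order $x$.

Any other optimal plan starts from the silent type, works through period $n-1$, and skips period $n$ if still uninformed. If it makes any attempt, then $k+1<n$. The first bracket is worth at most zero to it. Its probability of success in period $n+1$ is strictly below $(1-p_H)^{n-k}P_{k+1}$, so the second bracket is worth a negative amount. This proves (ii).

Fix such an $x$. By the convergence in Step 3, properties (i) and (ii) also hold for small $\varepsilon$, with $B$ in place of $B^*$ and with margins bounded away from zero. They survive any sufficiently small further change in the bonuses through period $n+1$ or in the values from period $n+2$.

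*Step 5: a gain of order $\varepsilon^\beta$.* Let $\delta>\rho_p$. Start from the direct mechanism that has the given schedule and pays $B$ on every track. No type can earn more in it than his value $V_t$ under the posted bonuses. Change track 1 in two ways.

First, add $H^1+z\mathbf 1_2$, for a small constant $z>0$. Second, add the period $T_1+1$, with the bonus $c_{T_1+1}/P(\theta(1,T_1))$. Write this bonus as $c_{T_1+1}/p_H+y$, and add $y$ to the bonuses in periods $n+2,\dots,T_1$. By (12), $y=o(c_{T_1+1})$.

The $1$-finder works through period $n+1$ by (i). He then works through $T_1+1$. Indeed, this plan earns his old optimal value plus $y$ times his probability of success by $T_1$. A plan that shirks in some period up to $T_1$ makes no more attempts through $T_1+1$ than this plan makes through $T_1$, so it earns no more.

His value exceeds $V_2$ by a positive constant, so he reports. An uninformed agent who enters track 1 earns at most $V_2$. This follows from (ii) if he works by period $n+1$. Otherwise it follows from the argument for (11), because by (12) all later bonuses on the track are at most $c_t/p_H+o(c_t)$.

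Finally, lower $B_1$ so that the obedient payoff returns to $U_A$. The bonus stays positive for small $z$. Shirking in period 1 earns at most $U_A$, so the mechanism is incentive compatible. By (12), the extra period adds surplus of order $\lambda^{T_1}\gtrsim\varepsilon^\beta$, and the principal keeps all of it.

*Step 6: a gain of order $\varepsilon$.* Let $n^*\ge3$, and let $\delta$ be arbitrary. Start from the same direct mechanism, and add $H^1+z\mathbf 1_2$ to track 1 without extending it. Add $H^2-\psi\mathbf 1_3$ to track 2, where
$$
\psi:=\frac{L_2}{\theta(1,1)p_H+p_L}=O(\varepsilon).
$$
By (ii), and since later bonuses are unchanged, no uninformed agent earns more than his posted value by entering either track. By (i), an informed agent who enters track 2 at the ratio $\theta$ works through period $n+1$. The payoff of each such plan changes by
$$
\frac{L_2}{1+\theta}\Big[1-\frac{\theta p_H+p_L}{\theta(1,1)p_H+p_L}\Big].
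$$
Three informed types can enter track 2. The change is zero for the agent who shirked in period 1 and found in period 2, since his ratio is $\theta(1,1)$. It is $O(\varepsilon)$ for a $1$-finder who concealed, so he still prefers track 1. It is positive and of order $\varepsilon$ for the obedient $2$-finder, whose ratio is $\rho\,\theta(1,1)\asymp1/\varepsilon$. He therefore reports and keeps to his schedule.

Now lower the period-2 bonus paid without a report until the silent type's period-2 value returns to $V_2$. The reduction $\psi'$ has order $\varepsilon$. The silent type still works in period 2, because shirking earns him no more than under the posted bonuses.

Consider an agent who shirks in period 1. If he sends no report and works in period 2, he earns at most his $V_2$ minus $p_L\psi'$. If he sends no report and shirks again, he falls short of his $V_2$ by a constant, because $M_2(1)>0$ in (7). If he enters track 1, he also falls short by a constant, by (ii) and because his $V_2$ is bounded away from zero. His $V_2$ is at most $U_A$, so shirking in period 1 earns at most $U_A-p_L\psi'$.

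Lower $B_1$ so that the obedient payoff equals $U_A-p_L\psi'$. The bonus stays positive, the mechanism is incentive compatible, and the schedule is unchanged. The principal gains $p_L\psi'\asymp\varepsilon$. ∎
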